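# A necessary and sufficient Stein criterion for shadows of 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino gave a sufficient combinatorial condition for a branched shadow to thicken to a Stein domain. We replace it by a weaker condition that needs no branching and is necessary and sufficient for the handle decomposition of the shadow to be Stein. The condition is the existence of integer angles satisfying a link condition and a curvature bound. We recover Costantino's theorem, including the homotopy class of the complex structure, and improve its gleam bound by arbitrarily large amounts. We also show that every Stein domain of real dimension 4 has a shadow satisfying the condition.

## 1. Introduction

Throughout, $P$ is a *standard* polyhedron: a simple polyhedron whose regions are discs and whose singular set is a connected 4-valent graph with at least one vertex. A gleam $gl$ on $P$ determines Turaev's thickening $M=M(P,gl)$ [Tu], which has one $k$-handle for each $k$-cell of $P$. Let $H$ be the union of the 0- and 1-handles and put $Y=\partial H$. Let $L=\bigcup_R K_R\subset Y$ be the attaching link, with one component for each region $R$.

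### Previous results

By Eliashberg's theorem [Go, Theorem 1.3], a compact oriented 4-manifold is a Stein domain if and only if it is obtained from a 1-handlebody by attaching 2-handles along a Legendrian link, with framings one less than the contact framings. Call $(P,gl)$ a **Stein shadow** if its handle decomposition has this form after an isotopy of $L$. Eliashberg's theorem does not say how to decide whether such an isotopy exists.

To my knowledge, the best combinatorial criterion is the main theorem of [Co]. It concerns a *branched* polyhedron, which carries an almost complex structure $J_P$ on $M$. The notation is recalled in §5.

**Theorem (Costantino).** *Suppose that $P$ is branched and that some non-negative half-integral lift $UD$ of an Up&Down cochain satisfies*
$$Eul(P)+gl(P)+\delta UD\le 0. \tag{1}$$
*Then $M$ has a Stein structure homotopic to $J_P$.*

### New results

The link $G_v$ of a vertex $v$ of $P$ is the complete graph $K_4$. We call its vertices *nodes* and its edges *corners*. A node is an end of an edge of $P$, and the three corners at that node correspond to the three sheets along the edge. Each corner lies in a region.

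Number the nodes of $G_v$ from 1 to 4. If the corners at node $i$ are cyclically ordered as $(ij,ik,il)$, the *sign* of the node is the sign of the permutation $(i,j,k,l)$. Geometrically, a cyclic order at a node orients a 2-sphere containing $G_v$, and two nodes have the same sign exactly when they give the same orientation.

**Definition.** An *integral angle structure* $a$ on $P$ consists of a cyclic order of the three sheets along each edge, and an integer $a_c$, possibly negative, for each corner $c$, such that:

- **(A1)** $a_c$ is odd if and only if the two ends of $c$ have different signs.
- **(A2)** $a(C):=\sum_{c\subset C}a_c\ge2$ for each of the seven embedded cycles $C$ of each $G_v$.

For each region put
$$t_R(a)=\tfrac12\sum_{c\subset R}(1-a_c).$$
Framings of $K_R$ are measured against the band that defines the gleam (§2).

**Theorem A.** *Let $P$ be any standard polyhedron. The vectors of contact framings of Legendrian representatives of $L$ in the tight contact structure on $Y$ are exactly the vectors $(t_R(a))_R$, where $a$ is an integral angle structure. Consequently, $(P,gl)$ is a Stein shadow if and only if some integral angle structure satisfies*
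$$gl(R)\le t_R(a)-1\qquad\text{for every region }R. \tag{2}$$

Thus being a Stein shadow is decidable by integer linear programming. If $\pi a_c$ is read as an angle, then (A2) is Gromov's link condition, and (2) says that the curvature of $R$ is at most $-2\pi\,gl(R)$.

Suppose now that $P$ is branched, so that its corners are oriented. Each $G_v$ has exactly three directed cycles, and each of them has a unique corner lying in neither of the other two. For a directed cycle $C$, let $R(C)$ be the region containing that corner. Write $\hat R$ for the cochain dual to $R$. Homotopy classes of almost complex structures form an $H^2(M;\mathbb Z)$-torsor, with $c_1(J+x)=c_1(J)+2x$.

**Theorem B.** *Let $P$ be branched.*

1. *Let $a$ satisfy (2), and put $s_R=t_R(a)-1-gl(R)$. There are integers $0\le k_C\le \frac12a(C)-1$, indexed by the directed cycles, such that for all integers $0\le h_R\le s_R$ the class*
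$$J_P+\sum_C k_C\,\hat R(C)+\sum_R h_R\,\hat R$$
*contains a Stein structure.*
2. *If (1) holds, then some $a$ satisfies (2) and has $a(C)=2$ for every directed cycle.*

Costantino's theorem is therefore the special case $k=h=0$.

**Theorem C.** *A compact connected oriented 4-manifold admits a Stein domain structure if and only if it is diffeomorphic to some $M(P,gl)$ for which an integral angle structure satisfies (2).*

The next result shows that the gain over (1) is unbounded, even for branched shadows and with the same conclusion.

**Corollary D.**

1. *Every Stein shadow satisfies $\sum_R gl(R)\le-\chi(P)$. A shadow with $n$ vertices and one region is Stein if and only if $gl\le n-1$.*
2. *For each $n\ge1$ there is a branched polyhedron $P_n$ with $n$ vertices and one region for which (1) forces $gl\le \frac n2-1$, whatever the branching. Its thickening has a Stein structure homotopic to $J_{P_n}$ whenever $gl\le n-1$.*

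**Corollary E.** *Let $N$ be a compact oriented 3-manifold bounded by tori. The spine dual to an ideal triangulation of $N$, with zero gleams, is a Stein shadow if and only if the triangulation admits a taut structure in the sense of Lackenby. In particular, $N\times[0,1]$ admits a Stein structure whenever the interior of $N$ is a cusped hyperbolic manifold of finite volume.*

Necessity in Theorem A concerns the given handle decomposition. A shadow that is not Stein can still thicken to a Stein manifold. Theorem C is the corresponding statement about manifolds.

The proof cuts $Y$ along spheres meeting $L$ in three points. This adapts the method used by Etnyre and Honda [EH] for Legendrian connected sums, where the spheres meet the knot in two points. The problem at a single vertex is solved using results of Feller–Lewark–Lobb [FLL] and Baader–Ishikawa [BI].

## 2. Conventions and quoted results

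### The handle decomposition

Let $T\subset\{z=0\}\subset\mathbb R^3$ consist of three rays from the origin at equal angles. For each vertex $v$, the 0-handle $B_v$ meets $P$ in the cone on $G_v$, where $G_v$ lies on a smooth 2-sphere $S_v\subset\partial B_v$. Each node has a positively oriented chart in which $S_v=\{z=0\}$ and $G_v=T$.

The 1-handle of an edge joins small balls around its two nodes. It uses the orientation-reversing isometry that preserves $T$ and matches the rays as $P$ prescribes. This handle contributes a cylinder $S^2\times[-1,1]$ to $Y$. The link $L$ meets the cylinder in three vertical segments over the equator $\Gamma$.

The spheres $S_v$ and the annuli $\Gamma\times[-1,1]$ define a *band* along $L$, possibly non-orientable. It records the direction in which the other two sheets separate. By the definition of the gleam, the 2-handle of $R$ has framing $gl(R)$ relative to this band [Tu, Co].

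If $L$ is Legendrian, let $tw_R\in\frac12\mathbb Z$ be the twisting of the contact planes along $K_R$ relative to the band. Then $tw_R-gl(R)$ is an integer, since it is the difference of two framings.

### Contact topology

Contact structures are positive and cooriented. We use Giroux's theory of convex surfaces [Gi, Ho] and the following results.

- The tight contact structure on a connected sum of copies of $S^1\times S^2$ is unique up to isotopy (see [Go, §1]). So we may fix $L$ and vary the tight structure on $Y$.
- A Legendrian unknot in a tight contact manifold satisfies $tb+|rot|\le-1$ (Bennequin–Eliashberg; see [Go, §1]).
- Every Weinstein domain structure is homotopic to a Stein structure [CE, Chapter 13].
- Give each edge of the Seifert graph of a link diagram the sign of its crossing. The canonical Seifert surface is quasipositive if and only if every cycle of this graph has strictly positive total weight [FLL, Theorem B].
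- A quasipositive surface is isotopic to the ribbon of a Legendrian graph in the standard $S^3$ [BI, Lemma 2.1].

### Two elementary constructions

A vertex is **basic** if it has two nodes of each sign, with $a_c=0$ on the two corners joining equal signs and $a_c=1$ on the other four. Conditions (A1) and (A2) hold at a basic vertex.

To **bend** at a node along one of its three corners, subtract 1 from that corner, add 1 to each of the other two, and reverse the cyclic order at that node. This preserves (A1) at the vertex. It changes each $a(C)$ by 0 or 2, so it preserves (A2). When we bend, we must check that the final cyclic orders at the two ends of each edge agree.

## 3. The local problem

Put $\alpha_0=dz+\frac12(x\,dy-y\,dx)$. Let $G\cong K_4$ be a Legendrian graph on a smooth sphere $S$ in a contact 3-sphere. Call $(G,S)$ *normal* if each node has a chart in which
$$\xi=\ker\alpha_0\ \text{(with its coorientation)},\qquad S=\{z=0\},\qquad G=T.$$

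Such a pair determines two kinds of data. The corners at each node are cyclically ordered by the direction in which $\alpha_0$ is positive on small circles in $S$. Each corner $c$ has an integer $a_c=-2\,tw(c)$, where $tw(c)$ is the twisting of $\xi$ along $c$ relative to $S$.

**Lemma 1.** *Cyclic orders and integers $a_c$ on $K_4$ arise from a normal pair in a tight 3-sphere if and only if they satisfy (A1) and (A2).*

*Proof.* Take a normal pair. The planes $\xi$ and $TS$ coincide at both ends of a corner $c$. The twisting $tw(c)$ is an integer exactly when $\xi$ induces the same orientation of $S$ at the two ends. This is (A1).

Each cycle $C$ bounds a disc in $S$. Round $C$ at the nodes to obtain a Legendrian unknot. Near a node, $\partial_z$ is transverse to both $\xi$ and $S$, so rounding contributes no twisting. Hence, as in [LO, §3.1],
$$tb(C)=\sum_{c\subset C}tw(c)=-\tfrac12a(C). \tag{3}$$
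Now $tb(C)\le-1$ gives (A2).

Conversely, suppose (A1) and (A2) hold. Take a neighbourhood of $G$ in $S$ and insert $a_c$ left-handed half twists along each corner $c$. By (A1), the resulting surface $F$ has an orientation inducing the given cyclic orders.

Subdivide the corners so that each piece carries one half twist, using two opposite half twists when $a_c=0$. Then $F$ is the canonical Seifert surface of the evident diagram of $\partial F$, and its Seifert graph is the subdivided $G$. A left-handed half twist gives a positive crossing, as in the positive Hopf band, whose framing is $-1$. So the cycle $C$ has weight $a(C)>0$.

By [FLL] and [BI], $F$ is isotopic to the ribbon of a Legendrian graph. Thus, for a contact structure isotopic to the standard one and suitably cooriented, $F$ is the positive region of a closed convex surface, namely the boundary of a standard neighbourhood of that graph.

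By Giroux flexibility we may prescribe the characteristic foliation on $F$. Choose it to have a radial source at each node of $G$, and a saddle on each corner whose stable manifold is that corner. Then $G$ is Legendrian. The characteristic foliation determines the germ of $\xi$, so we may take $\xi=\ker\alpha_0$ near the nodes. Finally, $G$ lies in the positive region, so $\xi$ does not twist relative to $F$ along any corner. Therefore $tw(c)=-a_c/2$ relative to $S$. ∎

**Lemma 2.** *Suppose that a contact structure on $Y$ making $L$ Legendrian is obtained from normal pairs $(G_v,S_v)$ by deleting balls in the charts around the nodes and joining the resulting boundaries. Suppose also that $\xi$ is transverse to the band along the joining arcs of $L$. Then $tw_R=t_R(a)$.*

*Proof.* Along an oriented strand, let $\theta\in\mathbb R/\pi\mathbb Z$ be the angle from the band to $\xi$, measured in the normal plane. Twisting is the total change of $\theta$ divided by $2\pi$.

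Along the $x$-axis, $\ker\alpha_0$ contains $\partial_y-\frac x2\partial_z$. So along a ray of $T$, traversed in either direction, $\theta$ is decreasing and vanishes only at the origin.

Consider one passage of $K_R$ from a corner to the next, and lift $\theta$ to $[0,\pi]$. Before the operation, $\theta$ decreases to $0$ at the end of the first corner and starts from $\pi$ on the second. After the operation, it stays in $(0,\pi)$ throughout the passage. The total change has therefore increased by $\pi$.

There is one passage for each corner of $R$. Hence $tw_R=\sum_{c\subset R}\big(tw(c)+\frac12\big)=t_R(a)$. ∎

## 4. Proof of Theorem A

### From angles to a Legendrian link

Let $a$ be an integral angle structure. Lemma 1 realizes it on each $\partial B_v$. Give $B_v$ a Weinstein structure with one critical point that induces this contact structure, has contact form $\alpha_0$ near the nodes, and has radial Liouville field near $\partial B_v$.

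For the 1-handles use Weinstein's model [We] in $\mathbb R^4$, with Liouville form and field
$$\lambda=\tfrac12(x\,dy-y\,dx)+2p\,dq+q\,dp,\qquad Z=\tfrac12(x\partial_x+y\partial_y)+2p\,\partial_p-q\,\partial_q .$$
The handle is a thin neighbourhood of the segment $\{x=y=p=0,\ |q|\le1\}$, chosen invariant under rotations of the $(x,y)$-plane. On its feet $\{q=\pm1\}$ we have $\lambda=\alpha_0$, with $z=\pm p$.

The cyclic orders at the two ends of an edge agree. So, after rotating one chart by a multiple of $2\pi/3$, the edge matches each ray of $T$ with itself. The model handle joins the two charts by $(x,y,z)\mapsto(x,y,-z)$, and is therefore the 1-handle of §2. We obtain a Weinstein structure on $H$, hence a tight structure on $Y$.

In the handle, $P$ is $\{(x,y)\in T,\ p=0\}$. The form $\lambda$ vanishes on its sheets, so $L$ is Legendrian. Along the joining arcs, the vector $x\partial_y-y\partial_x$ is tangent to the band and $\lambda$ is positive on it. Lemma 2 gives $tw_R=t_R(a)$.

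### From a Legendrian link to angles

Let $\xi$ be a tight contact structure on $Y$ for which $L$ is Legendrian.

**Lemma 3.** *After an isotopy of $Y$ preserving $L$, the structure $\xi$ is translation invariant on a collar $S^2\times[-\epsilon,\epsilon]$ of each belt sphere, with dividing set the equator $\Gamma$.*

*Proof.* Perturb a belt sphere $S$ so that it is convex and its characteristic foliation is Morse–Smale. By tightness there are no closed leaves, and the dividing set is one circle. All but finitely many leaves run from a source to a sink, and so cross that circle.

Move $S$ by a small contact isotopy so that the three points of $S\cap L$ lie on three distinct such leaves. Slide the dividing circle along the leaves until it passes through the three points. The new circle $\Gamma'$ still divides the foliation.

Let $\alpha$ be a contact form and $\beta=\alpha|_S$. Since $\Gamma'$ divides the foliation, there is a function $u$ on $S$ with zero set $\Gamma'$ and
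$$u\,d\beta+\beta\wedge du>0. \tag{4}$$
As $u$ vanishes on $S\cap L$, we can extend it to a function that vanishes on $L$ near $S$. Let $X$ be the contact vector field with $\alpha(X)=u$.

The left side of (4) is $\iota_X(\alpha\wedge d\alpha)|_S$, so $X$ is transverse to $S$. Along $L$ we have $\alpha(X)=0$ and $d\alpha(X,\dot L)=-du(\dot L)=0$, so $X$ is tangent to $L$. The flow of $X$ thus gives an invariant collar of $S$ in which $L$ is vertical.

The perturbations of $S$ were through spheres transverse to $L$, so they are induced by an isotopy of $Y$ preserving $L$. There is an orientation-preserving diffeomorphism of the sphere fixing the three marked points and taking $\Gamma'$ to $\Gamma$. It is isotopic to the identity relative to those points, because the pure mapping class group of a sphere with three marked points is trivial. Uniqueness of collars for the pair $(S,S\cap L)\subset(Y,L)$ finishes the proof. ∎

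An isotopy preserving $L$ does not change the numbers $tw_R$. Apply Lemma 3 and cut $Y$ along the belt spheres into four-holed 3-spheres $Y_v$. Near a boundary component of $Y_v$, write $\xi=\ker(\beta+u\,dt)$ with $t$ increasing into $Y_v$. Attach $S^2\times(-\infty,0]$ with this invariant structure.

We claim that each such end is a punctured Darboux ball. The dilations $(x,y,z)\mapsto(e^tx,e^ty,e^{2t}z)$ identify $(\mathbb R^3\setminus0,\ker\alpha_0)$ with an invariant structure $\ker(\beta'+u'dt)$ on $S^2\times\mathbb R$, also divided by $\Gamma$. Reflect the sphere in $\Gamma$ if necessary to match orientations. After multiplying the second form by a nowhere zero function, we may assume $u'=u$.

The contact condition (4) is linear in $\beta$, so the segment between the two forms consists of contact forms. Its Moser vector field is $t$-invariant, hence complete. The flow preserves $\Gamma\times\mathbb R$, which is the locus where $\partial_t$ is Legendrian. On that locus the Moser field is vertical, since it lies in the contact planes and $\Gamma$ is transverse to them. We obtain an equivariant contactomorphism taking $\Gamma\times\mathbb R$ to $\{z=0\}\setminus 0$ and the three vertical lines to $T\setminus 0$. This proves the claim.

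Add one point to each end. This gives a contact 3-sphere $\hat Y_v$ containing a normal pair $(G_v,S_v)$. It is tight. Indeed, an overtwisted disc could be moved off the four added points and then pushed into $Y_v\subset Y$ by the contact fields $\partial_t$, cut off in the collars.

Lemma 1 now gives data satisfying (A1) and (A2) at every vertex. The cyclic orders at the two ends of an edge agree, since both are given by the direction in which $\alpha$ is positive on the same circle $\Gamma$. So we have an integral angle structure $a$, and Lemma 2 gives $tw_R=t_R(a)$. This proves the first assertion of Theorem A.

Stabilizing $K_R$ lowers $tw_R$ by one, and $tw_R-gl(R)$ is an integer. Hence a representative with $tw_R=gl(R)+1$ for all $R$ exists exactly when (2) holds for some $a$. ∎

## 5. Proof of Theorem B

A branching orients the regions so that, along each edge, one sheet (the *preferred* one) induces the orientation opposite to the other two. It allows $P$ to be smoothed to an oriented branched surface. Up to homotopy, $J_P$ is the positive almost complex structure for which the tangent planes of this branched surface are positively oriented complex lines.

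At a vertex, the nodes can be numbered so that the oriented corners are $12,23,34,41$, which form the horizontal disc, together with $13$ and $24$. The directed cycles are $1234$, $134$ and $124$. Their distinguished corners are $23$, $13$ and $24$ respectively.

Declaring $13$ to be "up" and $24$ to be "down" labels the sheets at the nodes as follows.

| node | preferred | upper | lower |
|---|---|---|---|
| 1 | 41 | 13 | 12 |
| 2 | 12 | 23 | 24 |
| 3 | 34 | 13 | 23 |
| 4 | 41 | 34 | 24 |

The opposite declaration exchanges the last two columns. Given a declaration at every vertex, the terms in (1) have the following meaning [Co].

- The Up&Down cochain has $ud(e)=1$ if the edge $e$ exchanges upper and lower, and $ud(e)=0$ otherwise.
- A non-negative lift is a choice of integers $2UD(e)\ge0$ congruent to $ud(e)$ modulo 2.
- The coboundary $\delta\hat e$ counts the preferred sheet of $e$ with coefficient $-1$ and the other two with coefficient $+1$.
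- $Eul(R)=1-\frac12 m_R$, where $m_R$ is the number of corners of $R$ of type $12$ or $34$.

### Part 2

Order the sheets at each node as (preferred, upper, lower). The table gives the signs $(-,-,+,+)$, and the opposite declaration gives $(+,+,-,-)$. Make every vertex basic. The corners of angle zero are $12$ and $34$, so $t_R=1-Eul(R)$, and every directed cycle has $a(C)=2$.

For each edge $e$, bend $2UD(e)$ times at one of its ends, along the preferred corner. Since $2UD(e)\equiv ud(e)$, the cyclic orders at the two ends now agree. We obtain an integral angle structure with
$$t_R(a)=1-Eul(R)-\delta UD(R).$$
So (1) gives (2). A directed cycle through a node uses the preferred corner and one other corner, so bending leaves $a(C)=2$.

### Part 1

Realize $a$ at the vertices by Lemma 1. For each directed cycle put
$$k_C=\tfrac12\big(rot(C)-tb(C)-1\big)\in\mathbb Z.$$
By (3) and the Bennequin inequality, $0\le k_C\le\frac12a(C)-1$.

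Choose a corner $c_R$ in each region. Stabilize it $h_R$ times positively and $s_R-h_R$ times negatively. This changes $k_C$ to
$$k'_C=k_C+\sum_{R:\ c_R\subset C}h_R .$$
The construction of §4 now gives $tw_R=gl(R)+1$, so we can attach Weinstein 2-handles and obtain $M$. Let $J$ be a compatible almost complex structure which, along each $\partial B_v$, preserves $\xi$ and sends the Liouville field to the Reeb field. Then $J$ is homotopic to a Stein structure. It remains to compute $J-J_P$.

In each 1-handle, smooth $P$ by replacing $T$ with a train-track switch $T'$ in the $(x,y)$-plane that equals $T$ outside a tiny disc. The sheets of $\{(x,y)\in T',\ p=0\}$ are Lagrangian, and so are the cores of the 2-handles. Thus the smoothed $P$ is Lagrangian outside the balls $B_v$.

There, $J$ and $J_P$ are orthogonal points of the 2-sphere of positive orthogonal complex structures, so a quarter circle gives a canonical homotopy between them. Consequently $J-J_P$ is the image in $H^2(P)$ of a sum of relative classes
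$$d_v\in H^2(P_v,\partial P_v),\qquad P_v=P\cap B_v.$$

Each directed cycle $C$ bounds a smooth disc $D_C\subset P_v$. These three discs form a basis of $H_2(P_v,\partial P_v)\cong H_1(G_v)$, because the three undistinguished corners form a spanning tree. The distinguished corners give the dual basis.

Let $(n,\tau)$ be the outward normal and tangent of $D_C$ along its boundary. Then $J$, $J_P$ and the homotopy between them are constant in the frame $(n,\tau,Jn,J\tau)$. Up to an arbitrarily small error from the smoothing, $\partial D_C$ is the rounded Legendrian cycle $C$, and $Jn$ is the Reeb direction. Relative to this frame, therefore,
$$c_1(J)[D_C]=rot(C),\qquad c_1(J_P)[D_C]=e(TD_C,n)+e(ND_C,Jn)=1+tb(C).$$
The difference is $2d_v[D_C]$, so $d_v[D_C]=k'_C$.

The cochain dual to a corner maps to the cochain dual to its region. Summing over the vertices gives
$$J-J_P=\sum_C k_C\hat R(C)+\sum_R h_R\hat R.\qquad ∎$$

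## 6. Proof of Theorem C

One direction follows from Theorem A. For the other we use the following description of basic vertices.

Suppose a vertex consists of two lines crossing in a plane, with one further sheet (a *wall*) attached along each line. Coorient the two lines in the plane, and order the sheets along each line as (positive side, wall, negative side). Number the nodes cyclically so that the quadrant $12$ is on the positive side of both lines. The signs are then $(+,+,-,-)$. Hence:

$(*)$ *The basic angles are $0$ in the quadrant on the positive side of both lines and in the opposite quadrant, and $1$ in the other four corners.*

### Step 1: a shadow with boundary

Let $M$ be a Stein domain. Put its handle decomposition in Gompf's standard form [Go, §2]. This is a front in a planar surface $\Sigma$, obtained from a rectangle by identifying intervals in its vertical sides by horizontal translation. The 1-handlebody is $\Sigma\times D^2$. A component $K$ with $m_K$ cusps has framing $-\frac12m_K-1$ relative to the blackboard framing.

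Legendrian Reidemeister I moves create cusps, and Reidemeister II moves pull cusps across other strands. By pulling such fingers, we may assume that the front is connected, has a crossing, and separates the boundary circles of $\Sigma$ from one another. Its complementary regions are then discs, together with one annulus for each boundary circle.

Smooth the cusps and attach a disc $D_K$ to $\Sigma$ along each component of the front. The result $X$ is Turaev's shadow of the link diagram [Tu]. It is a shadow of $M$ with boundary $\partial\Sigma$. Its gleams are as follows:

- $gl(D_K)=-\frac12m_K-1$.
- Each crossing contributes $+\frac12$ to its top and bottom quadrants, and $-\frac12$ to its left and right quadrants.

Coorient the front upwards and use $(*)$ at every crossing. Passing a cusp reverses the cyclic order along an edge. To compensate, bend once for each cusp at one end of its edge, along the sheet inside the cusp. The cyclic orders now match along every edge.

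We get $t_{D_K}=-\frac12m_K=gl(D_K)+1$.

Let $R\subset\Sigma$ be a disc region with $p$ corners in top or bottom quadrants and $q$ corners in left or right quadrants. Suppose it lies inside $i$ cusps and outside $o$ cusps. Then
$$gl(R)=\tfrac12(p-q),\qquad t_R=\tfrac12(p+i-o).$$
The index formula for the vertical line field on $R$ gives $q+i-o=2$. Hence $t_R=gl(R)+1$. So (2) holds for all disc regions.

### Step 2: removing the boundary

The *abalone* is a standard spine of $B^3$ with one vertex and two regions, a monogon and a pentagon [Ma]. Remove an open disc from the pentagon and call the result $Q$.

In the 3-dimensional handle decomposition, the monogon cancels a 1-handle, so $Q$ thickens to a solid torus $V$. Attaching a 2-handle to $V$ along $\partial Q$ gives a ball, so $\partial Q$ is a longitude. Thus
$$(V\times[-1,1],\partial Q)\cong(S^1\times B^3,S^1\times\{pt\}),$$
where $pt\in\partial B^3$, and the monogon has gleam 0.

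Choose any cyclic orders on $Q$. Give the corner of the monogon a value $a_c\le-1$, and give the other five corners large values, all with the parities required by (A1). Then (A2) holds, and the monogon satisfies (2).

For each boundary circle of $X$, glue a copy of $V\times[-1,1]$ to $M$, identifying tubular neighbourhoods of $\partial Q$ and of that circle. This does not change $M$, whichever framing is used. The polyhedron acquires an annular region $O$, whose gleam can be changed by any integer by changing the framing.

Choose an arc across $O$ from an edge of $X$ to an edge of $Q$, and perform Turaev's lune ($0\to2$) move along it [Tu]. Locally, this is a Reidemeister II move of two lines in a plane, each carrying a wall. It preserves $M$, turns $O$ into a disc, creates a bigon of gleam 0, and leaves the gleams of the remaining regions unchanged.

The cyclic orders on the two edges coorient these lines. Reversing all cyclic orders on $Q$ preserves (A1) and (A2). So we may assume that both coorientations point into $O$, or both point out of it.

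Use $(*)$ at the two new vertices. The new corners of angle 0 lie in $O$ and in the bigon, and all other new corners have angle 1. Thus the bigon has $t=1$, and no other $t_R$ changes except $t_O$.

After treating every boundary circle we have a standard polyhedron. Choose the gluing framings so that $gl(O)\le t_O-1$ for each $O$. Then (2) holds everywhere. ∎

## 7. Proofs of the corollaries

### Corollary D, part 1

Summing (A2) over the four triangles of $G_v$ gives $\sum_{c\subset G_v}a_c\ge4$. If $P$ has $n$ vertices, it follows that
$$\sum_R t_R(a)\le n. \tag{5}$$
With $r$ regions, (2) gives $\sum gl(R)\le n-r=-\chi(P)$.

Now suppose $r=1$ and $gl\le n-1$. Follow an Eulerian circuit of the singular graph. Choose the cyclic orders on successive edges so that the two nodes of each passage through a vertex have opposite signs. Only the last passage can fail.

So all vertices, with at most one exception, have two nodes of each sign and can be made basic. At an exceptional vertex the signs split three to one. There, assign 1 to the three corners joining opposite signs and $2,0,0$ to the others.

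This is an integral angle structure with $t\ge n-\frac12$. So $t-gl$ is a positive integer, and (2) holds. ∎

### Corollary D, part 2

Take branched vertices indexed by $v\in\mathbb Z/n$, labelled as in §5. Join node 3 of $v$ to node 1 of $v$, and join node 4 of $v$ to node 2 of $v+1$. On every edge, match the preferred sheets and exchange upper and lower. Call the result $P_n$.

By the table, the oriented corners follow one another as
$$24_v\to23_{v+1}\to13_{v+1}\to12_{v+1}\to41_v\to34_v\to24_{v+1}.$$
So $P_n$ is branched and has one region $R$. Its only other branching is the reverse one, which gives the same inequality (1).

We have $Eul(R)=1-n$ and $\delta\hat e=\hat R$ for every edge. Each of the $n$ edges from node 3 to node 1 has both ends at the same vertex. It therefore has $ud=1$ for every choice of declarations. Hence $\delta UD(R)\ge n/2$, and (1) forces $gl\le n/2-1$.

By part 1, the shadow is Stein whenever $gl\le n-1$. Since $H^2(P_n;\mathbb Z)=0$, the Stein structure is homotopic to $J_{P_n}$. ∎

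### Corollary E

A *taut structure* [La] is a coorientation of the faces of the triangulation with two properties. First, each tetrahedron has two faces pointing in and two pointing out. Second, give a dihedral angle the value $\pi$ if its two faces both point in or both point out, and $0$ otherwise; then each edge has exactly two angles $\pi$.

The dual spine $P$, with zero gleams, thickens to $N\times[0,1]$. Since $N$ is oriented, a cyclic order along an edge of $P$ is the same as a coorientation of the dual face. Two nodes have the same sign exactly when their faces both point in or both point out. A taut structure therefore gives an integral angle structure with all vertices basic and all $t_R=1$, so (2) holds.

Conversely, suppose (2) holds. Since $\chi(N)=0$, there are as many regions as vertices, so equality holds in (5). Every triangle of every $G_v$ then has angle sum 2. It follows that opposite corners have equal values $x,y,z$, with $x+y+z=2$.

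Condition (A2) for the quadrilaterals gives $x,y,z\le1$, so these values are $1,1,0$. Thus every vertex is basic. Also $t_R=1$ for every $R$, which says that each edge of the triangulation has exactly two angles $\pi$. This is a taut structure.

Finally, Lackenby [La, Theorem 1] proves that a compact orientable irreducible anannular 3-manifold whose boundary is a non-empty union of incompressible tori has a taut ideal triangulation. This applies to every cusped hyperbolic $N$. ∎

## References

- **[BI]** S. Baader, M. Ishikawa, *Legendrian graphs and quasipositive diagrams*, Ann. Fac. Sci. Toulouse Math. 18 (2009); arXiv:math/0609592.
- **[CE]** K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and Back*, AMS Colloquium Publications 59, 2012.
- **[Co]** F. Costantino, *Stein domains and branched shadows of 4-manifolds*, Geom. Dedicata 121 (2006); arXiv:math/0504387.
- **[EH]** J. Etnyre, K. Honda, *On connected sums and Legendrian knots*, Adv. Math. 179 (2003); arXiv:math/0205310.
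- **[FLL]** P. Feller, L. Lewark, A. Lobb, *Almost positive links are strongly quasipositive*, Math. Ann. 385 (2023); arXiv:1809.06692.
- **[Gi]** E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991).
- **[Go]** R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998); arXiv:math/9803019.
- **[Ho]** K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).
- **[La]** M. Lackenby, *Taut ideal triangulations of 3-manifolds*, Geom. Topol. 4 (2000), 369–395.
- **[LO]** P. Lambert-Cole, D. O'Donnol, *Planar Legendrian graphs*, arXiv:1604.00836.
- **[Ma]** S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, Springer, 2003.
- **[Tu]** V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994, Chapters VIII–IX.
- **[We]** A. Weinstein, *Contact surgery and symplectic handlebodies*, Hokkaido Math. J. 20 (1991).
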